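\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\HH}{\mathscr H}
\newcommand{\EE}{\mathscr E}
\newcommand{\DD}{\mathscr D}
\newcommand{\MM}{\mathscr M}
\newcommand{\TT}{\mathscr T}
\newcommand{\LL}{\mathscr L}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\dd}{\mathrm d}
\newcommand{\bk}{\mathbf k}
\newcommand{\jb}[1]{\langle #1\rangle}

\title{\bf The Weak-Coupling Limit of the One-Dimensional Fermi Gas up to and beyond the Kinetic Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

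\begin{document}
\allowdisplaybreaks
\maketitle

\begin{abstract}
For spinless fermions on a long circle with a smooth pair interaction of strength $\lambda$, we prove that the momentum distribution of every state with bounded energy density is conserved up to times $o(\lambda^{-23/11})$. This exceeds the kinetic time $\lambda^{-2}$ by a power. A local form of the estimate settles the weak-coupling limit for this gas: for all kinetic times the Wigner function follows the quantum Boltzmann equation, whose collision term vanishes in dimension one. The interaction need not be integrable and the initial state need not be quasi-free. The main step is a bound, valid in every state, on free time averages of three-body observables. It comes from the anticommutation of odd monomials in the fields.
\end{abstract}

\section{Introduction}

Let $\HH_N$ be the space of antisymmetric functions in $L^2((\R/L\Z)^N)$. Consider the Schr\"odinger equation for $N$ spinless fermions:
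\begin{equation}\label{E0}
\ii\partial_t\Psi_t=H\Psi_t,\qquad H=H_0+\lambda W,
\end{equation}
where $\lambda>0$ is small and, for a fixed real even potential $w$,
$$H_0=-\frac12\sum_{j=1}^N\partial_{x_j}^2,\qquad W=\sum_{i<j}\sum_{a\in\Z}w(x_i-x_j+aL).$$
The length $L$ is large, while the number of particles and the energy per unit length stay bounded.

In any dimension, the Wigner function of such a gas, observed on the space and time scale $\lambda^{-2}$, is expected to converge as $\lambda\to0$ to a solution of the quantum Boltzmann (Uehling--Uhlenbeck) equation. This is the weak-coupling limit. The arguments for it in \cite{BCEP,ESY,Hu,LS} either assume that the state stays approximately quasi-free or treat individual terms of the perturbation series. For classical waves and particles there are now derivations of kinetic equations for long times \cite{DH,DHM,DJW}. They expand around Gaussian or independent data, and they do not cover dimension one.

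In this paper we prove the weak-coupling limit for \eqref{E0}. On the line, conservation of momentum and energy in a two-body collision forces $\{k_1,k_2\}=\{k_1',k_2'\}$. The collision term therefore vanishes, and the predicted equation is
\begin{equation}\label{FT}
\partial_\theta f+u\,\partial_Xf=0.
\end{equation}
This does not mean that the interaction is a small perturbation. During the time $\lambda^{-2}$ each particle crosses about $\lambda^{-2}$ others, and each crossing changes its phase by an amount of order $\lambda$. Three time scales have to be distinguished.
\begin{enumerate}
\item[(1)] {\bf The perturbative time $\lambda^{-1}$.} Well before this time the momentum distribution cannot change, because its derivative is of order $\lambda$.
\item[(2)] {\bf The kinetic time $\lambda^{-2}$.} This is the relaxation time given by Fermi's golden rule when two-body collisions are effective. It is the scale on which \eqref{FT} has to be proved.
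\item[(3)] {\bf The three-body time $\lambda^{-4}$.} For a general potential, three-body collisions are expected to relax the gas on this scale, see \cite{ISG,LFG}.
\end{enumerate}

To describe the method we use second quantization. Let $\Lambda=\frac{2\pi}L\Z$, and for $k\in\Lambda$ let $a_k$ be the annihilation operator of the plane wave $L^{-1/2}\e^{\ii kx}$. Points of $\R^{2n}$ are written
$$\bk=(k;k')=(k_1,\dots,k_{2n}),\qquad k'_j=k_{n+j},$$
and we put
$$P(\bk)=\sum_{j=1}^n(k_j-k_j'),\qquad \Omega(\bk)=\frac12\sum_{j=1}^n\big(k_j^2-(k_j')^2\big).$$
For $\xi\in\Lambda$ and a function $S$ on $\R^{2n}$, called an $n$-body symbol, let
\begin{equation}\label{OP}
\Op_\xi(S)=L^{1-n}\sum_{\bk\in\Lambda^{2n},\ P(\bk)=\xi}S(\bk)\,a_{k_1}^*\cdots a_{k_n}^*a_{k_n'}\cdots a_{k_1'}.
\end{equation}
The Fourier modes of the Wigner function are the one-body observables
$$I_\xi(\phi)=\sum_{k\in\Lambda}\phi\Big(k+\frac\xi2\Big)a^*_{k+\xi}a_k.$$
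In particular $I_0(\phi)$ is the integral of $\phi$ against the momentum distribution.

Since two-body collisions are trivial, there is a smooth two-body symbol $Q$ such that the time derivative of $I_0(\phi)-\lambda\Op_0(Q)$ is of order $\lambda^2L$. This controls times $o(\lambda^{-2})$ and says nothing at the kinetic time. The same step cannot simply be repeated, because the remainder contains a three-body operator and three-body collisions are not trivial. We show instead that the remainder has a small time average. Its symbol vanishes on the set
\begin{equation}\label{DD}
\DD=\big\{\bk\in\R^{2n}:\ \text{for every } j \text{ there is } i\ne j \text{ with } k_i=k_j\big\}.
\end{equation}
Away from $\DD$, one of the $2n$ fields in \eqref{OP} has a velocity different from all the others. In the frame moving with this field, the remaining $2n-1$ fields form an odd monomial which almost anticommutes with its adjoint at distant times. The time average of this monomial is then small in operator norm, so no information on the correlations of $\Psi_t$ is needed.

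We will use the following notions to state the limit.

\begin{defn}[Macroscopic observables]
A test function is a finite sum $g(X,u)=\sum_j\e^{2\pi\ii jX}\phi_j(u)$ on $(\R/\Z)\times\R$, with $j\in\Z$ and Schwartz functions $\phi_j$. The corresponding observable is
$$\MM_L(g)=\frac1L\sum_jI_{2\pi j/L}(\phi_j).$$
For $\theta\in\R$ we write $g^\theta(X,u)=g(X+\theta u,u)$, which is again a test function.
\end{defn}

\begin{defn}[Profile]
A family of unit vectors $\Psi^L\in\HH_{N(L)}$ has the profile $f\in L^\infty((\R/\Z)\times\R)$ if, for every test function $g$,
$$\lim_{L\to\infty}\Big\|\Big(\MM_L(g)-\frac1{2\pi}\int gf\,\dd X\,\dd u\Big)\Psi^L\Big\|=0.$$
\end{defn}

Thus a profile describes both the limit of the Wigner function and the vanishing of its fluctuations.

Section 2 contains the results and two examples. They are proved in Sections 3 and 4, using three estimates on the free evolution which are established in Section 5.

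\section{Main results and examples}

Write $\jb{x}=1+|x|$. For a Schwartz function $\phi$ and $\ell\in\mathbb N$, let
$$\|\phi\|_\ell=\max_{0\le a\le\ell}\ \sup_{u\in\R}\jb{u}^\ell|\phi^{(a)}(u)|,$$
and let $u\phi$ denote the function $u\mapsto u\phi(u)$. We measure the size of a state by
$$\EE(\Psi)=L\|\Psi\|^2+\|H_0^{1/2}\Psi\|^2.$$
For an operator $Y$ we put $\E_\Psi Y=\langle\Psi,Y\Psi\rangle$, and $\E_tY=\E_{\Psi_t}Y$ along a solution of \eqref{E0}. Our assumption is the following.

\begin{enumerate}
\item[{\bf (A)}] The potential $w$ is a real even Schwartz function, $0<\lambda\le\lambda_0$, and $L\ge\lambda^{-1}$. Here $\lambda_0\in(0,\frac1{16}]$ depends only on $w$ and is fixed in Lemma \ref{L2}.
\end{enumerate}

There is no condition on the sign of $w$ or on $N$, and no upper bound on $L$.

\begin{thm}\label{T1}
There exist $C>0$ and $\ell\in\mathbb N$, depending only on $w$, with the following property. Assume {\bf (A)}, and let $\Psi_t$ solve \eqref{E0} with $\EE(\Psi_0)<\infty$. Then for every Schwartz function $\phi$, every $\xi\in\Lambda\cap[-1,1]$ and every $t\ge0$,
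\begin{equation}\label{M1}
\begin{split}
&\Big|\E_tI_\xi(\phi)-\E_0I_\xi(\phi)-\ii\xi\int_0^t\E_sI_\xi(u\phi)\,\dd s\Big|\\
&\qquad\le C\|\phi\|_\ell\,\EE(\Psi_0)\big(\lambda+\lambda|\xi|t+\lambda^{23/11}t\big).
\end{split}
\end{equation}
In particular,
\begin{equation}\label{M2}
\big|\E_tI_0(\phi)-\E_0I_0(\phi)\big|\le C\|\phi\|_\ell\,\EE(\Psi_0)\big(\lambda+\lambda^{23/11}t\big).
\end{equation}
\end{thm}

\paragraph{Remark 2.1.} The point of \eqref{M2} is that $\frac{23}{11}>2$. We compare it with earlier work.
\begin{enumerate}
\item[(1)] The correction of a collision invariant by a two-body term is not new. It goes back to Zakharov and Schulman \cite{ZS}, and a quotient similar to our $Q$ appears in the modified energies of Koch and Tataru \cite{KT}. For quantum chains, such corrected charges were found by Jung, Helmes and Rosch \cite{JHR} and constructed systematically by Surace and Motrunich \cite{SM}, which is the closest work to ours. Their commutator with the Hamiltonian is of order $\lambda^2$ per site. The rigorous consequence is conservation for times $o(\lambda^{-2})$, which is still compatible with relaxation at the golden rule rate. The longer lifetime is obtained there from the golden rule itself. Estimate \eqref{M2} excludes relaxation of the momentum distribution at the rate $\lambda^2$.
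\item[(2)] For one-dimensional nonlinear waves with random data, including dispersion laws with vanishing collision term, Vassilev \cite{Va} justified the kinetic description up to about the power $\frac58$ of the kinetic time, by a diagrammatic expansion. We use no expansion beyond second order. On the other hand, our proof needs Fermi statistics and does not apply to those models.
\item[(3)] The free Fermi evolution is known to drive states with decaying correlations towards quasi-free states \cite{GKFGE,LR}. Such decay is not available for $\Psi_t$ at the kinetic time. Proposition \ref{P5}(3) replaces it by a time average, and holds in every state.
\end{enumerate}

For a density matrix $\Gamma$ on $\HH_N$, define the momentum distribution per unit length by
$$\mu_t=\frac1L\sum_{k\in\Lambda}{\rm Tr}\big(\e^{-\ii tH}\Gamma\e^{\ii tH}a_k^*a_k\big)\,\delta_k.$$
Theorem \ref{T1} gives a lower bound on its relaxation time which is uniform in the volume.

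\begin{cor}\label{C1}
Let $E>0$, let $\kappa<\frac{23}{11}$, and let $\phi$ be continuous with $\phi(u)=o(u^2)$ as $|u|\to\infty$. Then
$$\lim_{\lambda\to0}\ \sup_{L,N,\Gamma}\ \sup_{0\le t\le\lambda^{-\kappa}}|\mu_t(\phi)-\mu_0(\phi)|=0,$$
where the first supremum is over $L\ge\lambda^{-1}$, $N\ge1$ and density matrices $\Gamma$ with ${\rm Tr}(\Gamma H_0)\le EL$.
\end{cor}

\paragraph{Example 2.1.} Let $\Psi_0$ be a Slater determinant of plane waves with momenta in $[-2,-1]\cup[1,2]$, describing two beams which run through each other. Under {\bf (A)} the gap between the beams stays almost empty beyond the kinetic time:
$$\mu_t\big([-\tfrac12,\tfrac12]\big)\le C\big(\lambda+\lambda^{23/11}t\big).$$
For odd $N$, Girardeau's mapping \cite{Gi} turns this into the same statement for the rapidities of impenetrable bosons with the additional interaction $\lambda w$.

\begin{proof}
We have $\EE(\Psi_0)\le CL$. Apply \eqref{M2} to a smooth $\phi$ with $1_{[-1/2,1/2]}\le\phi\le1_{(-1,1)}$.
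\end{proof}

We now turn to inhomogeneous states. The next result compares the evolution of macroscopic observables with \eqref{FT} in mean square.

\begin{thm}\label{T2}
Let $g$ be a test function and $T>0$.
\begin{enumerate}
\item[$(1)$] There is $C=C(w,g,T)$ such that, under {\bf (A)}, for all $\Psi\in\HH_N$ and $\theta\in[0,T]$,
\begin{equation}\label{M3}
\big\|\big(\e^{\ii\theta LH}\MM_L(g)\e^{-\ii\theta LH}-\MM_L(g^\theta)\big)\Psi\big\|^2\le C\,\frac{\EE(\Psi)}L\big(\lambda+\lambda^{23/11}L\big).
\end{equation}
\item[$(2)$] Let $L\to\infty$ and $\lambda=\lambda(L)$, with $\lambda L\ge1$ and $\lambda^{23/11}L\to0$. If $(\Psi_0^L)$ has the profile $f_0$ and $\sup_L\EE(\Psi^L_0)/L<\infty$, then for every $\theta\ge0$ the family $(\Psi^L_{\theta L})$ has the profile $f_0(X-\theta u,u)$.
\end{enumerate}
\end{thm}

\paragraph{Remark 2.2.} The choice $L=\lambda^{-2}$ is the weak-coupling limit, and the right side of \eqref{M3} is then of order $\lambda^{1/11}$. To our knowledge this limit had not been proved for a general potential, even for quasi-free data and short kinetic times. We do not expect the exponent $\frac{23}{11}$ to be optimal, and we do not reach the conjectured time $\lambda^{-4}$. The proof says nothing about higher dimensions, where the collision term is nonzero. It also uses the absence of spin, in Lemma \ref{L3}.

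\paragraph{Example 2.2.} Let $\Psi^L_0$ be the Slater determinant of the functions
$$2L^{-1/2}\sin(2\pi jx/L)\,1_{[0,L/2]}(x),\qquad 1\le j\le L/2\pi.$$
This is the ground state of the ideal gas confined to half of the circle, and $\EE(\Psi^L_0)\le2L$. In a Slater determinant the variance of $\MM_L(g)$ is $O(N/L^2)$. Together with the local Weyl law, this shows that the profile is $f_0=1_{[0,1/2]\times[-1,1]}$. By Theorem \ref{T2}, the released gas expands freely whenever $\lambda^{-1}\le L\ll\lambda^{-23/11}$, although $L$ may be much larger than the kinetic length $\lambda^{-2}$.

\section{Proofs of Theorem \ref{T1} and Corollary \ref{C1}}

We will verify the following three facts.
\begin{enumerate}
\item[(i)] The energy $\EE(\Psi_t)$ stays bounded, and it controls the contribution of large momenta.
\item[(ii)] After a correction of order $\lambda$, the observable $I_\xi(\phi)$ obeys its free equation up to errors of order $\lambda\xi$ and $\lambda^2$. The symbols of the second error vanish on $\DD$.
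\item[(iii)] Observables whose symbols vanish on $\DD$ have small time averages along \eqref{E0}.
\end{enumerate}
In this section $\xi\in\Lambda\cap[-1,1]$, we write $\Op=\Op_\xi$, and states are unit vectors. Constants $C$ depend only on $w$ and on any indicated subscripts. We fix smooth even functions $\chi,\psi:\R\to[0,1]$ with
$$\chi=1\text{ on }[-1,1],\quad {\rm supp}\,\chi\subset(-2,2),\quad {\rm supp}\,\psi\subset(-1,1),\quad\sum_{a\in\Z}\psi(\cdot-a)=1.$$

On $\HH_N$ we have
\begin{equation}\label{FQ}
\Op(S)=\sum_{i_1,\dots,i_n\ \text{distinct}}\mathsf S_{i_1\dots i_n},
\end{equation}
where $\mathsf S$ has the matrix $L^{1-n}S(k;k')1_{\{P=\xi\}}$ in the basis of plane waves and acts on the indicated particles. For every symbol used below, the rows and the columns of this matrix have uniformly bounded $\ell^1$ norms. Hence $\Op(S)$ is bounded on $\HH_N$, and the series \eqref{OP} for its expectation converges absolutely. Moreover, if $Y$ and $[H_0,Y]$ are bounded, then $Y$ preserves the domain of $H_0$, and by density
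\begin{equation}\label{HE}
\frac{\dd}{\dd t}\E_tY=\ii\,\E_t[H_0,Y]+\ii\lambda\,\E_t[W,Y]
\end{equation}
for every solution of \eqref{E0}.

Let $\hat w(p)=\int w(x)\e^{-\ii px}\dd x$, which is real and even. Let $e_1,\dots,e_n$ be the standard basis of $\R^n$, and put $S^{\rm t}(k;k')=S(k';k)$.

\begin{lem}\label{L1}
For an $n$-body symbol $S$,
$$[H_0,\Op(S)]=\Op(\Omega S),\qquad [W,\Op(S)]=\Op(\LL S)+\Op(\TT S),$$
where the $n$-body symbol $\LL S$ and the $(n+1)$-body symbol $\TT S$ are
\begin{align*}
\LL S(k;k')&=\frac1L\sum_{p\in\Lambda}\hat w(p)\sum_{a<b}\big[S(k+pe_a-pe_b;k')-S(k;k'+pe_a-pe_b)\big],\\
\TT S(k,l;k',l')&=\hat w(l-l')\sum_{a=1}^n\big[S(k+(l-l')e_a;k')-S(k;k'-(l-l')e_a)\big].
\end{align*}
If $S^{\rm t}=S$, then $(\LL S)^{\rm t}=-\LL S$ and $(\TT S)^{\rm t}=-\TT S$.
\end{lem}

\begin{proof}
The first identity follows from $[H_0,a_k]=-\frac12k^2a_k$. By Poisson summation, the interaction of particles $i$ and $j$ is $L^{-1}\sum_{p\in\Lambda}\hat w(p)\e^{\ii p(x_i-x_j)}$. Commute it with a term of \eqref{FQ}. The result is zero unless $i$ or $j$ belongs to $\{i_1,\dots,i_n\}$. The terms in which both belong to this set give $\LL S$. Those in which only one does give $\TT S$, the other particle going from momentum $l'$ to $l$. The last assertion is read off from the formulas, since $\hat w$ is even.
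\end{proof}

To handle large momenta we cut symbols into unit boxes. For $m\in\Z^{2n}$ let
\begin{gather*}
B_m=m+[-1,1]^{2n},\qquad \psi_m(\bk)=\prod_{j=1}^{2n}\psi(k_j-m_j),\qquad |S|_m=\|S\|_{C^5(B_m)},\\
r(m)=\max_{j\le n}|m_j|,\qquad r'(m)=\max_{j>n}|m_j|.
\end{gather*}
We say that $S$ has \emph{growth} $\gamma$ if
\begin{equation}\label{GR}
\sum_{m:\ r(m)=r,\ r'(m)=r'}|S|_m\le\gamma(r)\jb{r-r'}^{-3},\qquad r,r'=0,1,2,\dots
\end{equation}
For a state $\Psi$ and a set $A\subset\R$, put
\begin{equation}\label{NU}
\nu(A)=\sum_{k\in A\cap\Lambda}\|a_k\Psi\|^2,\qquad \nu_r=\nu\big(\{k:\ r-1\le|k|\le r+1\}\big).
\end{equation}
Since $\|a_k\|=1$ and $L\ge1$, we have
\begin{equation}\label{EN}
\nu_r\le CL,\qquad N\le\sum_{r\ge0}\jb{r}^2\nu_r\le C\EE(\Psi).
\end{equation}

\begin{lem}\label{L2}
Let $n\in\{2,3\}$, and let $S$ be an $n$-body symbol.
\begin{enumerate}
\item[$(1)$] If $S$ has growth $\jb{r}$, then $|\E_\Psi\Op(S)|\le C\EE(\Psi)$.
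\item[$(2)$] If $S$ has growth $\log^2(2+r)$, then for $K\ge1$,
$$\sum_{|m|_\infty>K}|\E_\Psi\Op(\psi_mS)|\le CK^{-2}\log^2(2+K)\,\EE(\Psi).$$
\item[$(3)$] There is $\lambda_0\in(0,\frac1{16}]$, depending only on $w$, such that $\EE(\Psi_t)\le3\EE(\Psi_0)$ for all $t\in\R$ and $\lambda\le\lambda_0$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\varepsilon_r=\jb{r}^2\nu_r$. Proposition \ref{P5}(1) gives
$$|\E_\Psi\Op(\psi_mS)|\le C|S|_m\sqrt{\nu_{r(m)}\nu_{r'(m)}}.$$
We have $\jb{r\vee r'}^2\le\jb{r}\jb{r'}\jb{r-r'}$. So if $S$ has an increasing growth $\gamma$, the boxes with given $r,r'$ contribute at most
$$C\,\frac{\gamma(r\vee r')}{\jb{r\vee r'}^2}\,\jb{r-r'}^{-2}\sqrt{\varepsilon_r\varepsilon_{r'}}.$$
By \eqref{EN}, $\sum_{r,r'}\jb{r-r'}^{-2}\sqrt{\varepsilon_r\varepsilon_{r'}}\le C\EE(\Psi)$. This proves (1) and (2).

Next note that $|r(m)-r'(m)|\le\max_{j\le n}|m_j-m_{n+j}|$, and that there are at most $8\jb{r}$ pairs $(m_1,m_2)$ with $|m_1|\vee|m_2|=r$. Hence, for two-body symbols,
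\begin{equation}\label{G2}
\max_{|\alpha|\le5}|\partial^\alpha S|\le\jb{k_1-k_1'}^{-5}\jb{k_2-k_2'}^{-5}\ \Longrightarrow\ S\text{ has growth }C\jb{r}.
\end{equation}
Since $W=\Op_0\big(\frac12\hat w(k_1-k_1')\chi(P)\big)$, part (1) gives $|\E_\Psi W|\le C\EE(\Psi)$. Choose $\lambda_0\le\frac1{16}$ with $C\lambda_0\le\frac12$. Then the conserved quantity $\EE(\Psi_t)+\lambda\E_tW$ lies between $\frac12\EE(\Psi_t)$ and $\frac32\EE(\Psi_t)$, and (3) follows.
\end{proof}

We now construct the correction.

\begin{lem}\label{L3}
There is $\ell\in\mathbb N$ such that the following holds. If $\phi$ is a Schwartz function with $\|\phi\|_\ell\le1$, then there are smooth two-body symbols $Q,J,R_2$ and a smooth three-body symbol $R_3$ with
\begin{equation}\label{NF}
\begin{split}
\frac{\dd}{\dd t}\E_t\big(I_\xi(\phi)-\lambda\Op(Q)\big)
={}&\ii\xi\,\E_tI_\xi(u\phi)+\ii\lambda\xi\,\E_t\Op(J)\\
&-\ii\lambda^2\,\E_t\big(\Op(R_2)+\Op(R_3)\big).
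\end{split}
\end{equation}
The symbols $Q$ and $J$ have growth $C\jb{r}$. The symbols $R_2$ and $R_3$ have growth $C\log^2(2+r)$ and vanish on $\DD$.
\end{lem}

\begin{proof}
We use the variables $u_j=\frac12(k_j+k_j')$ and $q_j=k_j-k_j'$, in which $P=\sum q_j$ and $\Omega=\sum q_ju_j$. All symbols below depend linearly on $\phi$. Only finitely many of the stated bounds are needed, and this determines $\ell$.

(a) \emph{Division by $\Omega$.} We have $I_\xi(\phi)=\Op(\phi(u_1))$, so $[H_0,I_\xi(\phi)]=\xi I_\xi(u\phi)$. Let
$$G(p,u)=\hat w(p)\int_{-1/2}^{1/2}\phi'(u+sp)\,\dd s.$$
This is a Schwartz function on $\R^2$, even in $p$. Lemma \ref{L1} gives $[W,I_\xi(\phi)]=\Op(q_2G(q_2,u_1))$. Exchanging the labels $1$ and $2$ does not change \eqref{OP}, so
$$[W,I_\xi(\phi)]=\Op(F),\qquad F=\tfrac12\big[q_2G(q_2,u_1)+q_1G(q_1,u_2)\big].$$
Put $p=\frac12(q_1-q_2)$, and regard $F$ as a function of $(P,p,u_1,u_2)$. Then
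$$F|_{P=0}=p(u_1-u_2)Q_0,\qquad Q_0=\frac{G(p,u_2)-G(p,u_1)}{2(u_1-u_2)},$$
while $\Omega=p(u_1-u_2)+\frac12P(u_1+u_2)$. Hence
$$F=\Omega Q_0+PJ_0,\qquad J_0=\frac{F-F|_{P=0}}P-\frac{u_1+u_2}2\,Q_0.$$
Let $Q=\chi(P)Q_0$ and $J=\chi(P)J_0$. As $P=\xi\in[-1,1]$ in \eqref{OP},
$$[W,I_\xi(\phi)]=[H_0,\Op(Q)]+\xi\Op(J).$$
By \eqref{HE} and Lemma \ref{L1}, identity \eqref{NF} holds with $\LL Q$ and $\TT Q$ in place of $R_2$ and $R_3$. The boundedness required in \eqref{HE} follows from the next step.

(b) \emph{Bounds.} We claim that
\begin{equation}\label{QB}
|\partial^\alpha Q|\le C_{\alpha,M}\jb{q_1}^{-M}\jb{q_2}^{-M}\jb{u_1}^{-1}\jb{u_2}^{-1}.
\end{equation}
Where $|u_1-u_2|\le1$, this follows from
$$Q_0=-\frac12\int_0^1\partial_uG\big(p,u_2+s(u_1-u_2)\big)\dd s.$$
Elsewhere we estimate the two terms of the quotient separately and use
$$\jb{u_j}^{-2}\jb{u_1-u_2}^{-1}\le\jb{u_1}^{-1}\jb{u_2}^{-1},\qquad j=1,2.$$
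From \eqref{QB} and Taylor's formula in $P$ we also get
$$|\partial^\alpha J|\le C_{\alpha,M}\jb{q_1}^{-M}\jb{q_2}^{-M}.$$
By \eqref{G2}, $Q$ and $J$ have growth $C\jb{r}$.

The shifts in the definitions of $\LL$ and $\TT$ are absorbed by the rapid decay of $\hat w$, because $\jb{x+y}^{-1}\le\jb{x}^{-1}\jb{y}$. Also $L^{-1}\sum_{p\in\Lambda}\jb{p}^M|\hat w(p)|\le C_M$ for $L\ge1$. So both $R=\LL Q$ (with $n=2$) and $R=\TT Q$ (with $n=3$) satisfy
$$|R|_m\le C\jb{m_1}^{-1}\jb{m_2}^{-1}\prod_{j=1}^n\jb{m_j-m_{n+j}}^{-5}.$$
The sum of $\jb{m_1}^{-1}\jb{m_2}^{-1}$ over $(m_1,\dots,m_n)$ with $\max_j|m_j|=r$ is at most $C\log^2(2+r)$ for $n\le3$. Thus $R$ has growth $C\log^2(2+r)$.

(c) \emph{Vanishing on $\DD$.} Let $R_2$ and $R_3$ be the antisymmetrizations of $\LL Q$ and $\TT Q$, taken separately in $k$ and in $k'$. This changes neither the operators nor the bound \eqref{GR}. Since $G$ is even in $p$ and $\chi$ is even, $Q^{\rm t}=Q$. Lemma \ref{L1} then gives $R_n^{\rm t}=-R_n$, and so $R_n(k;k)=0$.

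Let $(k;k')\in\DD$. If two entries of $k$ coincide, or two entries of $k'$ coincide, then $R_n(k;k')=0$ by antisymmetry. Otherwise $k'$ is a permutation of $k$, and $R_n(k;k')=\pm R_n(k;k)=0$.
\end{proof}

The next result is the gain which takes us past the kinetic time.

\begin{prp}\label{P3}
Assume {\bf (A)}. Let $R$ be one of the symbols $R_2,R_3$ of Lemma \ref{L3}. Then
$$\Big|\int_0^t\E_s\Op(R)\,\dd s\Big|\le C\EE(\Psi_0)\big(\lambda^{-1}+\lambda^{1/11}t\big),\qquad t\ge0.$$
\end{prp}

\begin{proof}
Let $\tau=\lambda^{-4/7}$, so that $4\le\tau\le L$. Fix $m$, and define the compactly supported symbols
$$S=\psi_mR,\qquad \bar S=\frac1\tau\int_0^\tau\e^{\ii s\Omega}S\,\dd s,\qquad U=\int_0^\tau\Big(1-\frac s\tau\Big)\e^{\ii s\Omega}S\,\dd s.$$
Integration by parts gives $\ii\Omega U=\bar S-S$. By \eqref{HE},
$$\E_t\Op(S)=\E_t\Op(\bar S)-\frac{\dd}{\dd t}\E_t\Op(U)+\ii\lambda\,\E_t[W,\Op(U)].$$
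The three parts of Proposition \ref{P5} yield
\begin{gather*}
|\E_t\Op(U)|\le C|R|_mL\tau,\qquad |\E_t[W,\Op(U)]|\le C|R|_m(L+N)\tau^{3/2},\\
|\E_t\Op(\bar S)|\le C|R|_mL\tau^{-1/4}.
\end{gather*}
We have $\tau^{-1/4}=\lambda\tau^{3/2}=\lambda^{1/7}$, and $L+N\le C\EE(\Psi_0)$ by \eqref{EN}. Therefore
$$\Big|\int_0^t\E_s\Op(\psi_mR)\,\dd s\Big|\le C|R|_m\,\EE(\Psi_0)\big(\lambda^{-4/7}+\lambda^{1/7}t\big).$$
We use this bound for $|m|_\infty\le K$, noting that $\sum_{|m|_\infty\le K}|R|_m\le CK\log^2(2+K)$ by \eqref{GR}. For the other boxes we use Lemma \ref{L2}(2) and (3). Altogether,
$$\Big|\int_0^t\E_s\Op(R)\,\dd s\Big|\le C\EE(\Psi_0)\log^2(2+K)\big(K\lambda^{-4/7}+K\lambda^{1/7}t+K^{-2}t\big).$$
For $K=\lambda^{-1/21}$ the last bracket equals $\lambda^{-13/21}+2\lambda^{2/21}t$. Since $\frac{13}{21}<1$ and $\frac2{21}>\frac1{11}$, the logarithm can be absorbed.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
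By homogeneity we may assume $\|\Psi_0\|=1$ and $\|\phi\|_\ell\le1$. By Lemmas \ref{L2} and \ref{L3}, the expectations of $\Op(Q)$ and $\Op(J)$ are bounded by $C\EE(\Psi_0)$ at all times. Integrate \eqref{NF} over $[0,t]$ and apply Proposition \ref{P3} to the last term. This gives \eqref{M1}, and \eqref{M2} is the case $\xi=0$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary \ref{C1}}]
The spectral decomposition of $\Gamma$ extends \eqref{M2}, \eqref{EN} and Lemma \ref{L2}(3) to density matrices. In particular $\mu_t(\jb{u}^2)\le C(1+E)$. Given $\varepsilon>0$, choose $\tilde\phi\in C_c^\infty(\R)$ with $|\phi-\tilde\phi|\le\varepsilon\jb{u}^2$. For $t\le\lambda^{-\kappa}$,
$$|\mu_t(\phi)-\mu_0(\phi)|\le C(1+E)\Big(\varepsilon+\|\tilde\phi\|_\ell\big(\lambda+\lambda^{23/11-\kappa}\big)\Big).$$
Let $\lambda\to0$ and then $\varepsilon\to0$.
\end{proof}

\section{Proof of Theorem \ref{T2}}

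Since Theorem \ref{T1} holds for all states, it is an inequality between quadratic forms. We turn it into a mean square bound by using the norm
$$\|\Psi\|_*=(\EE(\Psi)/L)^{1/2}=\|A^{1/2}\Psi\|,\qquad A=1+H_0/L.$$

\begin{lem}\label{L4}
For every test function $g$ and $T>0$ there is $C=C(g,T)$ such that, for $L\ge1$ and $\theta\in[0,T]$,
$$\|\MM_L(g^\theta)\Psi\|\le C\|\Psi\|,\qquad\|\MM_L(g^\theta)\Psi\|_*\le C\|\Psi\|_*.$$
\end{lem}

\begin{proof}
Let $Y=L^{-1}I_\xi(\phi)$. Then $\|Y\|\le L^{-1}\sum_{k\in\Lambda}|\phi(k+\xi/2)|\le C\|\phi\|_2$. In the same way,
$$\|[H_0,Y]\|=L^{-1}|\xi|\,\|I_\xi(u\phi)\|\le C|\xi|\,\|\phi\|_3.$$
So $Y$ and $AYA^{-1}$ have norms at most $C\jb{\xi}\|\phi\|_3$. By interpolation the same holds for $A^{1/2}YA^{-1/2}$. It remains to sum over the finitely many modes of $g^\theta$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}(1)}]
Constants may now depend on $w,g,T$. By linearity we may take $g=\e^{2\pi\ii jX}\phi(u)$. Let $\xi=2\pi j/L$ and $t=\theta L$, so that $|\xi|t\le C$. If $|\xi|>1$, then $\lambda\ge L^{-1}>(2\pi|j|)^{-1}$, and \eqref{M3} follows from Lemma \ref{L4}. Assume therefore $|\xi|\le1$.

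Take a solution of \eqref{E0} with $\EE(\Psi_0)<\infty$. For a Schwartz function $\zeta$ put
$$Z_s(\zeta)=\E_0I_\xi(\zeta)+\ii\xi\int_0^s\E_{s'}I_\xi(u\zeta)\,\dd s',\qquad D_s(\zeta)=\E_sI_\xi(\zeta)-Z_s(\zeta).$$
With $\phi_s=\e^{\ii\xi(t-s)u}\phi$ we have $\frac{\dd}{\dd s}Z_s(\phi_s)=\ii\xi D_s(u\phi_s)$. Hence
$$\E_tI_\xi(\phi)-\E_0I_\xi(\e^{\ii\xi tu}\phi)=D_t(\phi)+\ii\xi\int_0^tD_s(u\phi_s)\,\dd s.$$
Theorem \ref{T1} bounds the right side, since $\|u\phi_s\|_\ell\le C$. If $Y$ denotes the operator in parentheses in \eqref{M3}, we obtain
$$|\langle\Phi,Y\Phi\rangle|\le\varepsilon\|\Phi\|_*^2\quad\text{for all }\Phi,\qquad\varepsilon=C\big(\lambda+\lambda^{23/11}L\big).$$
By polarization, $|\langle\Phi,Y\Psi\rangle|\le2\varepsilon\|\Phi\|_*\|\Psi\|_*$. Lemmas \ref{L2}(3) and \ref{L4} give $\|Y\Psi\|_*\le C\|\Psi\|_*$. Taking $\Phi=Y\Psi$, we get $\|Y\Psi\|^2\le C\varepsilon\|\Psi\|_*^2$, which is \eqref{M3}.
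\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}(2)}]
Assumption {\bf (A)} holds for large $L$. Let
$$c=\frac1{2\pi}\int g^\theta f_0\,\dd X\,\dd u=\frac1{2\pi}\int g(X,u)f_0(X-\theta u,u)\,\dd X\,\dd u.$$
With $Y$ as above, unitarity gives
$$\|(\MM_L(g)-c)\Psi^L_{\theta L}\|\le\|Y\Psi_0^L\|+\|(\MM_L(g^\theta)-c)\Psi^L_0\|.$$
The first term tends to zero by (1), and the second by the definition of $f_0$.
\end{proof}

\section{Observables under the free evolution}

This section proves the three estimates used in Section 3. Note that
$$\Op_\xi(\e^{\ii s\Omega}S)=\e^{\ii sH_0}\Op_\xi(S)\e^{-\ii sH_0}.$$
We keep the notation of Section 3, but the only result we take from there is the algebraic Lemma \ref{L1}.

\begin{prp}\label{P5}
Let $n\in\{2,3\}$, $L\ge1$, $\xi\in\Lambda$ and $m\in\Z^{2n}$. Let $S$ be an $n$-body symbol supported in $B_m$ with $\|S\|_{C^5}\le1$, and let $\Psi\in\HH_N$ be a unit vector. The following hold with constants depending only on $w$.
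\begin{enumerate}
\item[$(1)$] For $s\in\R$, \ $|\E_\Psi\Op_\xi(\e^{\ii s\Omega}S)|\le C\sqrt{\nu_{r(m)}\nu_{r'(m)}}\le CL$.
\item[$(2)$] For $s\in\R$, \ $|\E_\Psi[W,\Op_\xi(\e^{\ii s\Omega}S)]|\le C\jb{s}^{1/2}(L+N)$.
\item[$(3)$] If $S$ vanishes on $\DD$ and $4\le\tau\le L$, then
$$\Big|\frac1\tau\int_0^\tau\E_\Psi\Op_\xi(\e^{\ii s\Omega}S)\,\dd s\Big|\le CL\tau^{-1/4}.$$
\end{enumerate}
\end{prp}

\subsection{Product symbols}

If $S(\bk)=\int\e^{\ii y\cdot\bk}\mu(\dd y)$ for a finite complex measure $\mu$, let $\|S\|_A$ be the total variation of $\mu$. This norm is submultiplicative. It is unchanged by translations and modulations, and it is not increased by composition with a linear map. By the Cauchy--Schwarz inequality and Plancherel's theorem,
\begin{equation}\label{WA}
\|S\|_A\le C\|S\|_{C^4},\qquad \|f\|_A\le C\|f\|_{L^2}^{1/2}\|f'\|_{L^2}^{1/2},
\end{equation}
for $S$ supported in a cube of side $4$ in dimension at most $6$, and for $f\in H^1(\R)$.

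For a bounded function $f$ with compact support, define on the fermionic Fock space
$$b_x(f)=L^{-1/2}\sum_{k\in\Lambda}f(k)\e^{\ii kx}a_k.$$
The anticommutation relations and Parseval's identity give
\begin{equation}\label{BN}
\|b_x(f)\|^2=\frac1L\sum_{k\in\Lambda}|f(k)|^2,\qquad\int_0^L\|b_x(f)\Psi\|^2\dd x=\sum_{k\in\Lambda}|f(k)|^2\|a_k\Psi\|^2.
\end{equation}
For a product symbol, \eqref{OP} becomes
\begin{equation}\label{PS}
\Op_\xi\Big(\prod_{j=1}^{2n}f_j(k_j)\Big)=\int_0^L\e^{\ii\xi x}\,b_x(\bar f_1)^*\cdots b_x(\bar f_n)^*\,b_x(f_{2n})\cdots b_x(f_{n+1})\,\dd x.
\end{equation}

\begin{lem}\label{L5}
Let $n\le4$, and let $|h_j|\le1_{A_j}$ for intervals $A_1,\dots,A_{2n}$ of length at most $10$. Then for all $i\le n<i'$,
$$\Big|\E_\Psi\Op_\xi\Big(S\prod_jh_j(k_j)\Big)\Big|\le C\|S\|_A\sqrt{\nu(A_i)\nu(A_{i'})}\le C\|S\|_AL.$$
\end{lem}

\begin{proof}
By superposition it suffices to treat $S=\e^{\ii y\cdot\bk}$, and this factor can be absorbed into the $h_j$. In \eqref{PS}, move the factor with index $i$ to the far left and the factor with index $i'$ to the far right. This only changes the sign. The other factors have bounded norms by \eqref{BN}. The claim follows from the Cauchy--Schwarz inequality in $x$ and the second identity in \eqref{BN}.
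\end{proof}

\begin{proof}[\textbf{Proof of Proposition \ref{P5}(1) and (2)}]
Let $\sigma_j=1$ for $j\le n$ and $\sigma_j=-1$ for $j>n$, so that $\Omega=\frac12\sum_{j=1}^{2n}\sigma_jk_j^2$. Part (1) follows from \eqref{WA} and Lemma \ref{L5}, with
$$h_j(k)=1_{\{|k-m_j|\le1\}}\e^{\ii\sigma_jsk^2/2}$$
and with indices $i,i'$ at which $r(m)$ and $r'(m)$ are attained.

For (2), write $S=S\prod_j\chi(k_j-m_j)$ and expand the first factor in exponentials. By \eqref{WA} it suffices to replace $\e^{\ii s\Omega}S$ by the product symbol
$$F=\prod_jf_j(k_j),\qquad f_j(k)=\chi(k-m_j)\e^{\ii y_jk+\ii\sigma_jsk^2/2},$$
and to obtain a bound uniform in $y$. Up to a translation, a modulation and a phase, $f_j$ equals $\chi(k)\e^{\ii\sigma_jsk^2/2}$. So $\|f_j\|_A\le C\jb{s}^{1/2}$ by \eqref{WA}.

Each term of $\LL F$ is again a product symbol. By Lemma \ref{L5},
$$|\E_\Psi\Op_\xi(\LL F)|\le C\sum_{p\in\Lambda}|\hat w(p)|\le CL.$$
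The $2n$ terms of $\TT F$ are all treated in the same way, so consider
$$\hat w(l-l')f_1(k_1+l-l')\prod_{j\ge2}f_j(k_j).$$
Insert $1=\sum_{a,a'\in\Z}\psi(l-a)\psi(l'-a')$. By \eqref{WA} and submultiplicativity,
$$\big\|\hat w(l-l')\psi(l-a)\psi(l'-a')f_1(k_1+l-l')\big\|_A\le C\jb{a-a'}^{-2}\jb{s}^{1/2}.$$
On the support of this function, $|l-a|\le1$, $|l'-a'|\le1$ and $|k_1-m_1+a-a'|\le4$. Apply Lemma \ref{L5} with the indicator functions of these three intervals, with $h_j=f_j$ for the other variables, and with $l,l'$ as the two distinguished variables. The resulting bound is
$$C\jb{s}^{1/2}\sum_{a,a'}\jb{a-a'}^{-2}\sqrt{\nu([a-1,a+1])\,\nu([a'-1,a'+1])}\le C\jb{s}^{1/2}N.$$
Together with Lemma \ref{L1}, this proves (2).
\end{proof}

\subsection{Averages of odd monomials}

The next lemma is a quantitative form, for averages in time, of the classical argument that translation invariant states of a Fermi system vanish on odd observables, see \cite[Section 5.2]{BR}. Its last step is Gallagher's proof of the large sieve inequality \cite{Ga}.

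\begin{lem}\label{L6}
Let $\tau,\varepsilon>0$, let $E\subset\Lambda$ have at most $C_0L$ elements, and let $\omega:E\to\R$. Assume that
\begin{equation}\label{SP}
\#\{k\in E:\ \omega(k)\in A\}\le\varepsilon L\quad\text{for every interval $A$ of length }1/\tau.
\end{equation}
Let $p$ be odd and $B(s)=\beta_1(s)\cdots\beta_p(s)$, where each $\beta_j(s)$ is
$$L^{-1/2}\sum_{k\in E}f_j(k)\e^{-\ii s\omega(k)}a_k,\qquad|f_j|\le1,$$
or the adjoint of such an operator. Then for every measurable $c$ with $|c|\le1$,
$$\Big\|\frac1\tau\int_0^\tau c(s)B(s)\,\dd s\Big\|\le C(p,C_0)\sqrt\varepsilon.$$
\end{lem}

\begin{proof}
Let $X=\int_0^\tau c(s)B(s)\dd s$, and let $\Phi$ be a unit vector. Then
\begin{equation}\label{AC}
\begin{split}
\|X\Phi\|^2&\le\langle\Phi,(X^*X+XX^*)\Phi\rangle\\
&=\int_0^\tau\!\!\int_0^\tau\overline{c(s)}c(s')\big\langle\Phi,\big(B(s)^*B(s')+B(s')B(s)^*\big)\Phi\big\rangle\dd s\,\dd s'.
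\end{split}
\end{equation}
Each anticommutator $\{\beta_i(s)^*,\beta_j(s')\}$ is a scalar, of the form $\int\e^{\ii(s-s')z}\rho_{ij}(\dd z)$. The measure $\rho_{ij}$ is either zero or a sum of point masses of modulus at most $1/L$, placed at the points $\omega(k)$ or at the points $-\omega(k)$, $k\in E$. So $|\rho_{ij}|(\R)\le C_0$, and $|\rho_{ij}|(A)\le\varepsilon$ for intervals $A$ of length $1/\tau$.

In $B(s)^*B(s')$, move the factors of $B(s)^*$ one at a time to the right of all the factors of $B(s')$. This produces a sum over partial matchings $\pi$ between the two groups of factors. The empty matching gives $(-1)^{p^2}B(s')B(s)^*$, which equals $-B(s')B(s)^*$ because $p$ is odd. Hence
$$B(s)^*B(s')+B(s')B(s)^*=\sum_{\pi\ne\emptyset}\pm\Big(\int\e^{\ii(s-s')z}\rho_\pi(\dd z)\Big)Z_\pi(s')Y_\pi(s).$$
Here $Z_\pi(s')$ and $Y_\pi(s)$ are the products of the unmatched factors of $B(s')$ and of $B(s)^*$, and their norms are at most $C$. The measure $\rho_\pi$ is the convolution of the $\rho_{ij}$ over the matched pairs. As there is at least one such pair,
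\begin{equation}\label{RP}
|\rho_\pi|(A)\le C\varepsilon\quad\text{for every interval $A$ of length }1/\tau.
\end{equation}
The contribution of $\pi$ to \eqref{AC} is $\pm\int\langle y_1(z),y_2(z)\rangle\rho_\pi(\dd z)$, where
$$y_1(z)=\int_0^\tau\e^{\ii sz}\,\overline{c(s)}Z_\pi(s)^*\Phi\,\dd s,\qquad y_2(z)=\int_0^\tau\e^{\ii sz}\,\overline{c(s)}Y_\pi(s)\Phi\,\dd s.$$
Let $y$ be either of these functions. Plancherel's theorem gives $\int\|y\|^2\dd z\le C\tau$ and $\int\|y'\|^2\dd z\le C\tau^3$. On an interval $A$ of length $1/\tau$,
$$\sup_A\|y\|^2\le2\tau\int_A\|y\|^2\dd z+\frac2\tau\int_A\|y'\|^2\dd z.$$
Summing over a partition of $\R$ and using \eqref{RP}, we get $\int\|y\|^2\dd|\rho_\pi|\le C\varepsilon\tau^2$. The Cauchy--Schwarz inequality now gives $\|X\Phi\|^2\le C\varepsilon\tau^2$.
\end{proof}

\subsection{Symbols with an isolated velocity}

From now on $4\le\tau\le L$ and $\delta=\tau^{-1/2}$. We abbreviate
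$${\rm Av}(S)=\frac1\tau\int_0^\tau\E_\Psi\Op_\xi(\e^{\ii s\Omega}S)\,\dd s.$$

\begin{lem}\label{L7}
Let $n\in\{2,3\}$, $2\delta\le\eta\le1$ and $1\le j\le2n$. Suppose that $S$ is supported in
$$B_m\cap\{\bk:\ |k_i-k_j|\ge\eta\text{ for all }i\ne j\}.$$
Then $|{\rm Av}(S)|\le CL\|S\|_A(\delta/\eta)^{1/2}$.
\end{lem}

\begin{proof}
Cover $[m_j-1,m_j+1]$ by at most $C/\delta$ disjoint intervals $[v,v+\delta)$. It suffices to show that, for each of them,
\begin{equation}\label{OW}
\big|{\rm Av}\big(S\,1_{[v,v+\delta)}(k_j)\big)\big|\le CL\|S\|_A\,\delta^{1/2}(\eta\tau)^{-1/2},
\end{equation}
because $\delta^{-1}\delta^{1/2}(\eta\tau)^{-1/2}=(\delta/\eta)^{1/2}$. Fix $v$, and put
$$\omega(k)=\tfrac12(k-v)^2,\qquad E=\Big\{k\in\Lambda:\ |k-v|\ge\frac\eta2,\ \min_i|k-m_i|\le1\Big\}.$$
Since $\eta\ge2\delta$, we may multiply the symbol in \eqref{OW} by $\prod_{i\ne j}1_E(k_i)$ without changing its values on $\Lambda^{2n}$. Having done so, we expand $S$ in exponentials. This reduces the proof to the symbols
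$$\e^{\ii y\cdot\bk}\,1_{[v,v+\delta)}(k_j)\prod_{i\ne j}1_E(k_i),\qquad y\in\R^{2n}.$$

Since $\sum_i\sigma_i=0$, on the set $\{P=\xi\}$ we have
$$\Omega=v\xi+\sum_{i=1}^{2n}\sigma_i\omega(k_i).$$
For $k_j\in[v,v+\delta)$ we have $0\le\tau\omega(k_j)\le1$. So the series
$$\e^{\ii\sigma_js\omega(k_j)}=\sum_{a\ge0}\frac{(\ii\sigma_j)^a}{a!}\Big(\frac s\tau\Big)^a\big(\tau\omega(k_j)\big)^a$$
separates $s\in[0,\tau]$ from $k_j$, with summable coefficients and factors bounded by one. Fix a term of this series and use \eqref{PS}. Move the factor with index $j$ to the far left if $j\le n$, and to the far right otherwise. This factor does not depend on $s$. By \eqref{BN} and $L\delta\ge1$, its norm is at most $C\delta^{1/2}$. For each fixed $x$, the time average of the remaining factors is
$$\frac1\tau\int_0^\tau c(s)B(s)\,\dd s,\qquad c(s)=\Big(\frac s\tau\Big)^a\e^{\ii sv\xi},$$
where $B(s)$ is as in Lemma \ref{L6}, with $p=2n-1$.

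We check the hypotheses of that lemma. Clearly $\#E\le CL$. On $\{|k-v|\ge\eta/2\}$ the function $\omega$ has two monotone branches, with $|\omega'|\ge\eta/2$. So an interval of length $1/\tau$ contains $\omega(k)$ for at most
$$2\Big(\frac L{\pi\eta\tau}+1\Big)\le\frac{3L}{\eta\tau}$$
points $k\in E$, where we used $\eta\tau\le L$. Thus \eqref{SP} holds with $\varepsilon=3/(\eta\tau)$, and the time average has norm at most $C(\eta\tau)^{-1/2}$. Integrating over $x\in[0,L]$ and summing over $a$ proves \eqref{OW}.
\end{proof}

\subsection{Decomposition near the set $\DD$}

\begin{proof}[\textbf{Proof of Proposition \ref{P5}(3)}]
For $\eta>0$ define
$$\chi_{ij}^\eta=\chi\Big(\frac{k_i-k_j}\eta\Big),\qquad\Theta_j^\eta=\prod_{i\ne j}(1-\chi^\eta_{ij}),\qquad\Pi_\eta=\prod_{j=1}^{2n}(1-\Theta_j^\eta).$$
The norms $\|\cdot\|_A$ of these functions are bounded independently of $\eta$. On the support of $\Theta_j^\eta$ we have $|k_i-k_j|\ge\eta$ for all $i\ne j$. Where $\Pi_\eta\ne0$, every coordinate is within $2\eta$ of another one, and so $\Pi_{2\eta}=1$ there.

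(a) We first prove that
\begin{equation}\label{VA}
\|S\Pi_\eta\|_A\le C\eta.
\end{equation}
By telescoping, $1-\Theta_j^\eta=\sum_{i\ne j}\chi_{ij}^\eta\prod_{i'<i,\,i'\ne j}(1-\chi^\eta_{i'j})$. So it suffices to bound
$$\Big\|S\prod_j\chi^\eta_{\iota(j)j}\Big\|_A$$
for each map $\iota$ from $\{1,\dots,2n\}$ to itself without fixed points. The subspace
$$V=\{\bk:\ k_{\iota(j)}=k_j\text{ for all }j\}$$
is contained in $\DD$, so $S=0$ on $V$. Let $\pi_V$ be the orthogonal projection onto $V$. There are vectors $z_j$, depending only on $\iota$, such that
$$\bk-\pi_V\bk=\sum_j(k_{\iota(j)}-k_j)z_j.$$
Taylor's formula gives $S=\sum_j(k_{\iota(j)}-k_j)S_j$, where
$$S_j(\bk)=\prod_i\chi(k_i-m_i)\int_0^1z_j\cdot\nabla S\big(\pi_V\bk+s(\bk-\pi_V\bk)\big)\dd s.$$
By \eqref{WA}, $\|S_j\|_A\le C$. By scaling, $\|(k_{\iota(j)}-k_j)\chi^\eta_{\iota(j)j}\|_A\le C\eta$. This proves \eqref{VA}.

(b) Let $\eta_a=2^{-a}$. Since $\delta\le\frac12$, there is an integer $a_0\ge0$ with $2\delta\le\eta_{a_0}<4\delta$. As $\Pi_{2\eta}\Pi_\eta=\Pi_\eta$,
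$$S=S(1-\Pi_1)+\sum_{a=1}^{a_0}S\Pi_{2\eta_a}(1-\Pi_{\eta_a})+S\Pi_{\eta_{a_0}}.$$
In all terms but the last we insert
$$1-\Pi_\eta=\sum_j\Theta_j^\eta\prod_{j'<j}(1-\Theta_{j'}^\eta).$$
Count the first term as $a=0$. The term with index $a$ then becomes a sum of $2n$ symbols to which Lemma \ref{L7} applies with $\eta=\eta_a$. By \eqref{WA} and \eqref{VA}, each of them has norm $\|\cdot\|_A$ at most $C\eta_a$. For the last term, Lemma \ref{L5} and \eqref{VA} give $|{\rm Av}(S\Pi_{\eta_{a_0}})|\le CL\delta$. Therefore
$$|{\rm Av}(S)|\le CL\Big(\sum_{a=0}^{a_0}\eta_a\Big(\frac\delta{\eta_a}\Big)^{1/2}+\delta\Big)\le CL\delta^{1/2}=CL\tau^{-1/4}.$$
\end{proof}

\end{document}
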